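# A short proof of the Hashorva–Ji theorem on extremes of α(t)-locally stationary Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the exact tail asymptotics for the supremum of an α(t)-locally stationary Gaussian field. We compute the exponential moment $\mathbb E\sup_t e^{uX(t)-u^2/2}$ by comparing it directly with the expectation that defines Pickands' constant. An elementary inequality then converts it into the tail probability. The proof needs no Pickands lemma and no weak convergence. It also gives a formula that holds without any assumption on how the indices attain their minima.

## 1. Introduction

### The theorem

Let $X$ be a separable centred Gaussian field on $K=[0,T]^k$ with unit variance and correlation function $r$. Write $\|\cdot\|$ for the maximum norm. We assume throughout that $r(s,t)<1$ for $s\ne t$, and that there are continuous functions $\alpha_i:[0,T]\to(0,2]$ and $C_i:K\to(0,\infty)$ such that

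$$
1-r(s,t)=(1+o(1))\sum_{i=1}^k C_i(t)\,|s_i-t_i|^{\alpha_i(t_i)}\qquad\text{uniformly as }\|s-t\|\to0. \tag{1}
$$

These are conditions D1–D4 and the non-degeneracy condition of Hashorva and Ji [HJ].

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\Psi=1-\Phi$. For $a\in(0,2]$, let $B_a$ be a continuous fractional Brownian motion with $\operatorname{Var}B_a(t)=|t|^a$. Pickands' constant $\mathcal H_a$ is defined by

$$
H_a(S)=\mathbb E\sup_{0\le t\le S}e^{\sqrt2B_a(t)-t^a},\qquad \mathcal H_a=\lim_{S\to\infty}\frac{H_a(S)}S .
$$

Put

$$
\alpha_i^*=\min_{[0,T]}\alpha_i,\qquad E_i=\{x:\alpha_i(x)=\alpha_i^*\},\qquad p=\sum_{i=1}^k\frac2{\alpha_i^*},\qquad \mathcal H=\prod_{i=1}^k\mathcal H_{\alpha_i^*}.
$$

**Theorem A.** *Let $0\le k_1\le k$ and assume the following.*

* *For $i\le k_1$, $E_i=\{t_i^0\}$ and $\alpha_i(t_i^0+x)-\alpha_i^*\sim M_i|x|^{\beta_i}$ as $x\to0$, with $M_i,\beta_i>0$.*
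* *For $i>k_1$, $E_i$ has positive Lebesgue measure.*

*Let $q=\#\{i\le k_1:0<t_i^0<T\}$ and $O=E_1\times\dots\times E_k$. Then, as $u\to\infty$,*

$$
\mathbb P\Big(\sup_KX>u\Big)\sim\mathcal K\,u^p(\log u)^{-\sum_{i\le k_1}1/\beta_i}\,\Psi(u),
$$

*where*

$$
\mathcal K=2^q\,\mathcal H\prod_{i\le k_1}\left[\Big(\frac{(\alpha_i^*)^2}{2M_i}\Big)^{1/\beta_i}\Gamma\Big(1+\frac1{\beta_i}\Big)\right]\int_O\prod_{i=1}^kC_i(t)^{1/\alpha_i^*}\,dt_{k_1+1}\cdots dt_k\in(0,\infty).
$$

*If $k_1=k$, the integral means evaluation at $t^0$.*

This contains the main result, Theorem 1.1, of [HJ]. There $E_i=[a_i,b_i]\subset(0,T)$ for $i>k_1$. (In their condition A1, this interval must be read as the whole set of minimisers. Theorem A shows that this reading is necessary, up to null sets.) Their condition A2 also requires logarithmic bounds on the remainders and expansions of $\alpha_i$ at $a_i$ and $b_i$. We need neither.

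Theorem A follows by dominated convergence from the next statement.

**Theorem B.** *Under the standing assumptions alone,*

$$
\mathbb P\Big(\sup_KX>u\Big)\sim\mathcal H\,I(u)\,\Psi(u),\qquad\text{where}\quad I(u)=\int_K\prod_{i=1}^k\big(u^2C_i(t)\big)^{1/\alpha_i(t_i)}\,dt .
$$

### Previous work

For constant indices the result goes back to Pickands [Pic]. For fields, see Piterbarg [Pit, Theorem 7.1] and Chan and Lai [CL]. Albin and Choi [AC] gave a short proof for stationary processes on an interval. Dieker and Yakir [DY] obtained a change-of-measure formula for $\mathcal H_a$ and suggested that method for tail asymptotics. None of these works treats variable indices.

Dębicki and Kisowski [DK] treated variable indices for $k=1$, and Hashorva and Ji [HJ] for all $k$. Bai [B] allowed a non-constant variance for $k=1$. All three use the double-sum method on a partition adapted to $\alpha$. I know of no proof of the theorem of [HJ] by another method.

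### What is new

The main contribution is the proof. The weaker hypotheses of Theorem A and the general formula of Theorem B are by-products.

| Task | In [HJ] | Here |
|---|---|---|
| Local estimate | Auxiliary stationary fields, conditioning, weak convergence, entropy bounds, Borell–TIS inequality | Direct comparison with $H_a(S)$ |
| Partition | Two nested levels, adapted to $\alpha_i$ and $\beta_i$ | Congruent cubes of side about $u^{-1/4}$ |
| Interaction of cells | Separate estimates for adjacent, near and distant pairs | One bound for all pairs |
| Region away from the minima | A separate partition and comparison | The same estimate as elsewhere |

One step is added, the passage from an exponential moment to a tail probability (Lemma 3).

Several ingredients have precedents.

* The functional $W$ below is the Wills functional, which Vitale [V] connected with Gaussian processes.
* Lemma 1 is Mourtada's comparison theorem [M]. We prove it by standard Gaussian interpolation.
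* Lemma 2 is what remains of Pickands' Bonferroni argument.
* Recovering the tail of a Gaussian supremum from its Laplace transform is an idea of Lifshits [L]. Lemma 3 is an elementary non-asymptotic version for constant variance, which I have not seen stated. It uses a monotonicity property of the density of the maximum that goes back to Ylvisaker [Y]; see also [CCK].
* Continuity of Pickands constants, used in Lemma 4, is known; see [DHM].

All four lemmas are proved below. From Gaussian theory we use only integration by parts, independence of uncorrelated jointly Gaussian variables, and finiteness of $H_a(S)$. The last follows from Fernique's theorem that the supremum of a continuous Gaussian process on a compact interval has all exponential moments.

## 2. The Wills functional

For a centred Gaussian family $(Y_t)_{t\in A}$, define

$$
\gamma_Y(s,t)=\tfrac12\mathbb E(Y_s-Y_t)^2,\qquad \mathcal E_t=e^{Y_t-\frac12\operatorname{Var}Y_t},\qquad W(Y;A)=\sup_{F\subset A\text{ finite}}\mathbb E\max_{t\in F}\mathcal E_t .
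$$

We call $\gamma_Y$ the variogram. Two properties are immediate.

* $W(Y;A)$ is increasing and subadditive in $A$, and equals $1$ on singletons.
* **Product rule.** If $Y$ and $Z$ are independent, the field $Y_s+Z_t$ on $A\times B$ has functional $W(Y;A)\,W(Z;B)$. Its variogram is the sum of the two variograms.

**Lemma 1 (comparison).** *If $\gamma_Y\le\gamma_Z$ on $A\times A$, then $W(Y;A)\le W(Z;A)$.*

*Proof.* We may assume that $A=\{1,\dots,n\}$ and that $Y$ and $Z$ are independent. For $\rho>1$, let $f(x)=(\sum_ie^{\rho x_i})^{1/\rho}$. Then $\sum_j\partial_jf=f$, so $\sum_j\partial_{ij}f=\partial_if$. For $i\ne j$,

$$
\partial_{ij}f=(1-\rho)\,e^{\rho(x_i+x_j)}f^{1-2\rho}\le0 .
$$

For $\theta\in[0,1]$, put $V=\sqrt{1-\theta}\,Y+\sqrt\theta\,Z$ and $U_i=V_i-\frac12\operatorname{Var}V_i$. Let $\Delta=\operatorname{Cov}Z-\operatorname{Cov}Y$. Since $f$ and its derivatives grow at most exponentially, Gaussian integration by parts gives, for $0<\theta<1$,

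$$
\begin{aligned}
\frac d{d\theta}\mathbb Ef(U)&=\frac12\sum_{i,j}\Delta_{ij}\,\mathbb E\,\partial_{ij}f(U)-\frac12\sum_i\Delta_{ii}\,\mathbb E\,\partial_if(U)\\
&=-\frac12\sum_{i\ne j}\big(\gamma_Z(i,j)-\gamma_Y(i,j)\big)\,\mathbb E\,\partial_{ij}f(U)\ \ge\ 0 .
\end{aligned}
$$

Compare $\theta=0$ with $\theta=1$ and let $\rho\to\infty$, using $\max_ie^{x_i}\le f(x)\le n^{1/\rho}\max_ie^{x_i}$. ∎

In particular, $W$ depends only on the variogram. The process $\sqrt2B_a$ has variogram $|s-t|^a$, and $W(\sqrt2B_a;[0,S])=H_a(S)$. For $c_i>0$ and $a_i\in(0,2]$, a sum of independent rescaled fractional Brownian motions has variogram $\sum_ic_i|s_i-t_i|^{a_i}$. By translation, scaling and the product rule, any $Y$ with this variogram satisfies

$$
W(Y;Q)=\prod_iH_{a_i}\big(\ell\,c_i^{1/a_i}\big)\qquad\text{for every axis-parallel cube $Q$ of side }\ell. \tag{2}
$$

**Lemma 2 (separated sets).** *Suppose that $W_j=W(Y;A_j)<\infty$ for $j=1,\dots,n$, and that $\gamma_Y\ge d_{ij}$ on $A_i\times A_j$ for $i<j$. Then*

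$$
W\Big(Y;\bigcup_jA_j\Big)\ge\sum_jW_j-\sum_{i<j}e^{-d_{ij}/4}\,W_iW_j .
$$

*Proof.* It suffices to treat finite sets. Let $\xi_j=\max_{t\in A_j}\mathcal E_t$. Pairing each $\xi_j$ with the largest one shows that

$$
\max_j\xi_j\ge\sum_j\xi_j-\sum_{i<j}\sqrt{\xi_i\xi_j}.
$$

For $V_{s,t}=(Y_s+Y_t)/2$, the parallelogram identity gives

$$
\sqrt{\mathcal E_s\mathcal E_t}=e^{-\gamma_Y(s,t)/4}\,e^{V_{s,t}-\frac12\operatorname{Var}V_{s,t}} .
$$

Hence $\mathbb E\sqrt{\xi_i\xi_j}\le e^{-d_{ij}/4}\,W(V;A_i\times A_j)$. Also $\gamma_V((s,t),(s',t'))\le\gamma_Y(s,s')+\gamma_Y(t,t')$. Lemma 1 and the product rule therefore give $W(V;A_i\times A_j)\le W_iW_j$. ∎

For our field $X$ and $u\ge0$, put

$$
w(u)=W(uX;K),\qquad R(u)=\frac{\mathbb P(\sup_KX>u)}{\Psi(u)} .
$$

The next lemma does not use (1).

**Lemma 3 (from $W$ to the tail).** *For $0\le z\le u$,*

$$
w(u-z)\le R(u)+e^{-z^2/2}\,w(u)\qquad\text{and}\qquad\Phi(z)\,R(u)\le w(u+z).
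$$

*Proof.* Both $w$ and $R$ are suprema of the corresponding quantities for finite subsets of $K$; for $R$ this is separability. So we may replace $K$ by a finite set $F$. Since $r<1$ off the diagonal, $M=\max_FX$ is almost surely attained at a single point.

The variables $X(s)-r(s,t)X(t)$, $s\in F$, are jointly independent of $X(t)$. Splitting according to the location of the maximum, we see that $M$ has density $G\varphi$, where

$$
G(x)=\sum_{t\in F}\mathbb P\Big(X(s)-r(s,t)X(t)\le(1-r(s,t))\,x\ \text{ for all }s\in F\Big).
$$

The function $G$ is bounded, and it is nondecreasing because $r\le1$. Let $\mu$ be the standard normal law conditioned on $(u,\infty)$. Then, for $v\ge 0$,

$$
R(u)=\int G\,d\mu,\qquad w(v)=\mathbb E\,e^{vM-v^2/2}=\int_{\mathbb R}G(x)\,\varphi(x-v)\,dx .
$$

Take $v=u-z$ and split the last integral at $u$. For $x\le u$ we have $G(x)\le R(u)$. For $x>u$ we have $\varphi(x-u+z)\le e^{-z^2/2}\varphi(x-u)$. This proves the first inequality.

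Now take $v=u+z$. Two nondecreasing functions of a real random variable have nonnegative covariance, so

$$
w(v)\ge\Psi(u)\int G(x)\,e^{vx-v^2/2}\,d\mu(x)\ge R(u)\,\Psi(u)\int e^{vx-v^2/2}\,d\mu(x)=R(u)\,\Phi(z).\qquad∎
$$

The last lemma allows the index to move in the definition of Pickands' constant.

**Lemma 4.** *Fix $a\in(0,2]$ and let $b$ range over $[a,2]$. The limit $\mathcal H_a$ exists in $(0,\infty)$, and:*

1. *$H_b(S)\le2H_a(1)\,S$ for $S\ge1$;*
2. *$H_b(S)/S\to\mathcal H_a$ as $(b,S)\to(a,\infty)$.*

*Proof. Upper bounds.* For $L>0$ we have $L^a|s-t|^b\le L^a|s-t|^a$ on $[0,1]$. Lemma 1 and (2) give $H_b(L^{a/b})\le H_a(L)$. By subadditivity,

$$
H_b(S)\le\lceil SL^{-a/b}\rceil\,H_a(L).
$$

The choice $L=1$ proves part 1. We also get

$$
\limsup_{(b,S)\to(a,\infty)}\frac{H_b(S)}S\le\inf_{L>0}\frac{H_a(L)}L .
$$

The case $b=a$ shows that $\mathcal H_a$ exists and equals this finite infimum.

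*Positivity.* For large fixed $L$, Lemma 2 applied to the singletons $\{L\},\dots,\{nL\}$ gives

$$
H_a(nL)\ge n\Big(1-\sum_{j\ge1}e^{-(jL)^a/4}\Big)\ge \frac n2 .
$$

So $\mathcal H_a>0$.

*Lower bound.* Let $Y=\sqrt2B_a$. For an integer $m\ge1$, put $D=m^{-1}\mathbb Z$ and $\varepsilon_m=H_a(1)-W(Y;[0,1]\cap D)$. Path continuity and dominated convergence give $\varepsilon_m\to0$. For each integer $n\ge1$,

$$
\max_{[0,n]}\mathcal E-\max_{[0,n]\cap D}\mathcal E\le\sum_{j=0}^{n-1}\Big(\max_{[j,j+1]}\mathcal E-\max_{[j,j+1]\cap D}\mathcal E\Big).
$$

Each summand has mean $\varepsilon_m$, because the variogram is translation invariant.

Put $\lambda=m^{1-a/b}$. For distinct $s,t\in D$,

$$
|\lambda s-\lambda t|^b=|m(s-t)|^{b-a}\,|s-t|^a\ge|s-t|^a .
$$

With $n=\lfloor S/\lambda\rfloor$, Lemma 1 therefore gives

$$
H_b(S)\ge W(Y;[0,n]\cap D)\ge H_a(n)-n\varepsilon_m\ge n(\mathcal H_a-\varepsilon_m).
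$$

For fixed $m$ we have $n/S\to1$ as $(b,S)\to(a,\infty)$. Letting $m\to\infty$ afterwards proves part 2. ∎

## 3. Proof of Theorem B

Write the integrand of $I(u)$ as

$$
f_u(t)=\kappa(t)\,u^{\pi(t)},\qquad\kappa(t)=\prod_iC_i(t)^{1/\alpha_i(t_i)},\qquad\pi(t)=\sum_i\frac2{\alpha_i(t_i)} .
$$

The functions $\kappa$ and $\pi$ are continuous and positive, and $\max_K\pi=p$. Below, $c$ denotes positive constants independent of $u$.

**Step 0: two consequences of the assumptions.** First,

$$
1-r(s,t)\ge c\,\|s-t\|^2\qquad(s,t\in K). \tag{3}
$$

Near the diagonal this follows from (1) and $\alpha_i\le2$. Elsewhere it follows from compactness and $r<1$. Here $r$ is continuous because (1) makes $X$ continuous in $L^2$.

Second, apply (1) to both sides of $1-r(s,t)=1-r(t,s)$, for points that differ only in coordinate $i$. Since $C_i(s)/C_i(t)\to1$ uniformly, we get $|x-y|^{\alpha_i(x)-\alpha_i(y)}\to1$ uniformly as $|x-y|\to0$. Taking logarithms gives

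$$
\sup_{|x-y|\le h}|\alpha_i(x)-\alpha_i(y)|=o\big(1/\log(1/h)\big)\qquad(h\to0). \tag{4}
$$

**Step 1: one cube.** Divide $K$ into congruent closed cubes $Q$ of side $h=T/\lceil u^{1/4}\rceil$, with $u$ so large that $h<1$. Let $Q'\subset Q$ be the concentric cube of side $h-h^2$. All estimates in this step are uniform in $Q$.

Put $I_Q=\int_Qf_u$. By the mean value theorem there is $\tau\in Q$ with $I_Q=h^kf_u(\tau)$. Let $c_i=u^2C_i(\tau)$, and let $\alpha_i^-$ and $\alpha_i^+$ be the minimum and maximum of $\alpha_i(t_i)$ over $t\in Q$. By (1) and uniform continuity of the $C_i$, there is $\eta=\eta(u)\to0$ such that, for $s,t\in Q$,

$$
(1-\eta)\sum_ic_i|s_i-t_i|^{\alpha_i^+}\le u^2(1-r(s,t))\le(1+\eta)\sum_ic_i|s_i-t_i|^{\alpha_i^-}.
$$

The middle term is the variogram of $uX$. Lemma 1 and (2) give

$$
\prod_iH_{\alpha_i^+}(S_i^+)\le W(uX;Q')\le W(uX;Q)\le\prod_iH_{\alpha_i^-}(S_i^-), \tag{5}
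$$

where

$$
S_i^+=(h-h^2)\big((1-\eta)c_i\big)^{1/\alpha_i^+},\qquad S_i^-=h\big((1+\eta)c_i\big)^{1/\alpha_i^-}.
$$

By (4), $\alpha_i^+-\alpha_i^-=o(1/\log u)$, while $\log c_i=O(\log u)$. Hence $S_i^\pm\sim h\,c_i^{1/\alpha_i(\tau_i)}$. The last quantity is at least $c\,u^{3/4}$ because $\alpha_i\le 2$. Thus

$$
S_i^\pm\to\infty,\qquad\prod_iS_i^\pm\sim h^kf_u(\tau)=I_Q. \tag{6}
$$

**Step 2: summing over the cubes.** Fix $\varepsilon>0$. For $\delta>0$, call $Q$ *good* if $\alpha_i^+\le\alpha_i^*+2\delta$ for all $i$, and *bad* otherwise. By (5), (6) and Lemma 4(2), we can choose $\delta$ so that, for all large $u$, every good cube satisfies

$$
(\mathcal H-\varepsilon)I_Q\le W(uX;Q')\le W(uX;Q)\le(\mathcal H+\varepsilon)I_Q .
$$

By (5), (6) and Lemma 4(1), all cubes satisfy $W(uX;Q)=O(I_Q)$, uniformly.

For large $u$, every bad cube has $\alpha_i^-\ge\alpha_i^*+\delta$ for some $i$. So $\pi\le p-\delta'$ on the bad cubes, with $\delta'>0$ independent of $u$. On the other hand, $\pi>p-\delta'/2$ on a set of positive volume. Therefore

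$$
\sum_{Q\text{ bad}}I_Q=O(u^{p-\delta'}),\qquad I(u)\ge c\,u^{p-\delta'/2},
$$

and the bad cubes contribute $o(I(u))$. Since $\varepsilon$ was arbitrary,

$$
\sum_QW(uX;Q')\sim\sum_QW(uX;Q)\sim\mathcal H\,I(u). \tag{7}
$$

**Step 3: joining the cubes.** Distinct cubes $Q'$ are at distance at least $h^2$ from each other. By (3), the variogram of $uX$ between them is at least a constant times $u^2h^4$, and $u^2h^4\sim T^4u$. Lemma 2 and subadditivity give

$$
\sum_QW(uX;Q')-e^{-cu}\Big(\sum_QW(uX;Q')\Big)^2\le w(u)\le\sum_QW(uX;Q).
$$

Since $I(u)=O(u^p)$, it follows from (7) that $w(u)\sim\mathcal H\,I(u)$.

**Step 4: the tail.** For $v\ge u>0$ we have $1\le I(v)/I(u)\le(v/u)^p$. Hence $w(u\pm\sqrt u)\sim\mathcal H\,I(u)$. Lemma 3 with $z=\sqrt u$ reads

$$
w(u-\sqrt u)-e^{-u/2}\,w(u)\le R(u)\le\frac{w(u+\sqrt u)}{\Phi(\sqrt u)} .
$$

Therefore $R(u)\sim\mathcal H\,I(u)$. ∎

## 4. Proof of Theorem A

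It remains to evaluate $I(u)$. Put $L=\log u$ and $g_i(x)=2/\alpha_i^*-2/\alpha_i(x)\ge0$. Then

$$
I(u)=u^p\int_K\kappa(t)\prod_{i=1}^ke^{-Lg_i(t_i)}\,dt .
$$

For $i>k_1$, the factor $e^{-Lg_i}$ is at most $1$ and converges pointwise to the indicator of $E_i$.

For $i\le k_1$, we have $g_i(t_i^0+x)\sim m_i|x|^{\beta_i}$ as $x\to0$, where $m_i=2M_i/(\alpha_i^*)^2$. Since $g_i$ is continuous and vanishes only at $t_i^0$, we also have $g_i(t_i^0+x)\ge c|x|^{\beta_i}$ on its whole domain.

Substitute $t_i=t_i^0+L^{-1/\beta_i}y_i$ for $i\le k_1$. The range of $y_i$ increases to a set $J_i$, which is $\mathbb R$ if $0<t_i^0<T$ and a half-line ending at $0$ otherwise. The integrand is bounded by a constant times $\prod_{i\le k_1}e^{-c|y_i|^{\beta_i}}$. Dominated convergence gives

$$
u^{-p}\,L^{\sum_{i\le k_1}1/\beta_i}\,I(u)\longrightarrow\Big(\prod_{i\le k_1}\int_{J_i}e^{-m_i|y|^{\beta_i}}\,dy\Big)\int_O\kappa(t)\,dt_{k_1+1}\cdots dt_k .
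$$

Finally, $\int_0^\infty e^{-my^\beta}dy=m^{-1/\beta}\,\Gamma(1+1/\beta)$, exactly $q$ of the $J_i$ equal $\mathbb R$, and $\kappa=\prod_iC_i^{1/\alpha_i^*}$ on $O$. So the limit is $\mathcal K/\mathcal H\in(0,\infty)$, and Theorem B gives Theorem A. ∎

## References

[AC] J. M. P. Albin and H. Choi, A new proof of an old result by Pickands, *Electron. Commun. Probab.* 15 (2010), 339–345.

[B] L. Bai, Extremes of α(t)-locally stationary Gaussian processes with non-constant variances, arXiv:1606.07011.

[CCK] V. Chernozhukov, D. Chetverikov and K. Kato, Comparison and anti-concentration bounds for maxima of Gaussian random vectors, arXiv:1301.4807.

[CL] H. P. Chan and T. L. Lai, Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices, *Ann. Probab.* 34 (2006), 80–121.

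[DHM] K. Dębicki, E. Hashorva and Z. Michna, On the continuity of Pickands constants, arXiv:2105.10435.

[DK] K. Dębicki and P. Kisowski, Asymptotics of supremum distribution of α(t)-locally stationary Gaussian processes, *Stochastic Process. Appl.* 118 (2008), 2022–2037.

[DY] A. B. Dieker and B. Yakir, On asymptotic constants in the theory of extremes for Gaussian processes, *Bernoulli* 20 (2014), 1600–1619.

[HJ] E. Hashorva and L. Ji, Extremes of α(t)-locally stationary Gaussian random fields, arXiv:1309.0256.

[L] M. A. Lifshits, Tail probabilities of Gaussian suprema and Laplace transform, *Ann. Inst. H. Poincaré Probab. Statist.* 30 (1994), 163–179.

[M] J. Mourtada, Universal coding, intrinsic volumes, and metric complexity, arXiv:2303.07279.

[Pic] J. Pickands III, Upcrossing probabilities for stationary Gaussian processes, *Trans. Amer. Math. Soc.* 145 (1969), 51–73.

[Pit] V. I. Piterbarg, *Asymptotic Methods in the Theory of Gaussian Processes and Fields*, Transl. Math. Monogr. 148, Amer. Math. Soc., 1996.

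[V] R. A. Vitale, The Wills functional and Gaussian processes, *Ann. Probab.* 24 (1996), 2172–2178.

[Y] D. Ylvisaker, A note on the absence of tangencies in Gaussian sample paths, *Ann. Math. Statist.* 39 (1968), 261–262.
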